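\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp thresholds for the energy density]{Sharp thresholds in energy density estimates for systems with antisymmetric potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lamm and Lin bounded the energy density of small energy solutions of $-\Delta u=\Omega\cdot\nabla u$ on the $2$-disk in the local Hardy space $h^1$, for a class of antisymmetric potentials $\Omega$. We prove their estimate in the optimal range $\int|\Omega|^2<16\pi$, assuming only that $|\Omega|\le K|\nabla u|$ or that the Hopf differential is holomorphic. In the second case we find the exact growth rate of the constant and prove a regularity conjecture of Lamm and Sharp. For arbitrary antisymmetric potentials we characterize the optimal threshold and show that it lies strictly between $8\pi$ and $13\pi$. We also obtain energy convexity for weakly harmonic maps below an explicit energy level which is optimal for round spheres.
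\end{abstract}

\maketitle

\section{Introduction}
Let $B_r(x)\subset\R^2=\C$ be the disk of radius $r$ about $x$, and let $B_r=B_r(0)$. The Dirichlet energy of $u\in W^{1,2}(B_1,\R^n)$ is
\[
E(u)=\frac12\int_{B_1}|\nabla u|^2 .
\]
Rivi\`ere \cite{Riv} discovered that weakly harmonic maps, surfaces of prescribed mean curvature, and the critical points of the other conformally invariant elliptic Lagrangians of quadratic growth all satisfy a system
\begin{equation}\label{R}
-\Delta u=\Omega\cdot\nabla u,\qquad \Omega\in L^2(B_1,so(n)\otimes\wedge^1\R^2),
\end{equation}
and he proved that its weak solutions are continuous. We write $|\Omega|^2=\sum_{i,j}|\Omega^i_j|^2$, and by a solution we always mean a weak solution. For special potentials, Lamm and Lin obtained an estimate on the whole disk in the local Hardy space $h^1(B_1)$ (see Definition \ref{defh}).

\begin{theorem}[\cite{LL}]\label{LLthm}
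Let $\NN\subset\R^n$ be a closed $C^2$ submanifold with a $C^{2,1}$ metric. Let $u\in W^{1,2}(B_1,\NN)$ solve \eqref{R} with $\Omega^i_j=\sum_l (f^i_{jl}\nabla u^l+g^i_{jl}\nabla^\perp u^l)$, where $f,g$ are antisymmetric in $i,j$ and obey a fixed bound in $L^\infty\cap W^{1,2}$. If $E(u)\le\varepsilon_0$ for a sufficiently small $\varepsilon_0>0$, then
\begin{equation}\label{H}
\||\nabla u|^2\|_{h^1(B_1)}\le C\int_{B_1}|\nabla u|^2 .
\end{equation}
\end{theorem}

Their motivation was the energy convexity of Colding and Minicozzi, which implies the uniqueness of harmonic maps with small energy.

\begin{theorem}[\cite{CM}]\label{CMthm}
There is $\varepsilon_0=\varepsilon_0(\NN)>0$ with the following property. If $u,v\in W^{1,2}(B_1,\NN)$ have the same trace and $u$ is weakly harmonic with $E(u)\le\varepsilon_0$, then $\frac12\int_{B_1}|\nabla v-\nabla u|^2\le\int_{B_1}|\nabla v|^2-\int_{B_1}|\nabla u|^2$.
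\end{theorem}

Sharp \cite{Sh} later proved \eqref{H}, together with a Lipschitz bound, for $\bar\partial$-systems whose potential is small and satisfies an additional $L^{2,1}$ condition. Sharp and Topping \cite{ST} proved interior $W^{2,p}$ estimates for \eqref{R} when $p<2$ and $\|\Omega\|_{L^2}\le\eta_0(p,n)$. Combined with a covering argument (Lemma \ref{upper}), these already give \eqref{H} for every sufficiently small $\Omega$. Small energy estimates with constants independent of $n$ are due to Petrides \cite{Pe}. Convexity has been extended to free boundary problems \cite{LP,LSZ} and to $H$-surfaces \cite{CLZ}. All these results assume that the energy or the potential lies below an unspecified small constant. Without smallness, Lamm and Sharp \cite{LS} proved interior $W^{2,1}$ bounds under a condition on the Hopf differential
\[
\Phi=|\partial_1u|^2-|\partial_2u|^2-2i\,\partial_1u\cdot\partial_2u ,
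\]
and they conjectured that solutions with $\Phi=0$ lie in $W^{1,\infty}\cap W^{2,2}$.

Here we determine the range in which \eqref{H} holds. For a solution $u$ put
\[
V=V_u=\frac{|\Delta u|}{|\nabla u|},\qquad \W(u)=\frac12\int V^2,
\]
where $V=0$ on $\{\nabla u=0\}$ and the integral is over the domain of $u$. For a conformal immersion $\W$ is the Willmore energy. The operator norm of an antisymmetric matrix is at most $1/\sqrt2$ times its Euclidean norm, so
\begin{equation}\label{WO}
V^2\le\frac12|\Omega|^2,\qquad \W(u)\le\frac14\int|\Omega|^2 .
\end{equation}
We can now state the main theorem.

\begin{theorem}\label{main}
Every solution $u\in W^{1,2}(B_1,\R^n)$ of \eqref{R} satisfies $|\nabla u|^2\in h^1(B_1)$. Assume further that
\[
\W(u)\le4\pi(1-\delta)\quad\text{for some }\delta\in(0,1],
\]
which is the case if $\int_{B_1}|\Omega|^2\le16\pi(1-\delta)$.
\begin{enumerate}
\item[(i)] If $|\Omega|\le K|\nabla u|$ for a constant $K>0$, and $K^2E(u)\le E_0$, then
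\[
\||\nabla u|^2\|_{h^1(B_1)}+\|(1-|x|)\nabla u\|^2_{L^\infty(B_1)}\le C(n,\delta,E_0)\int_{B_1}|\nabla u|^2 .
\]
\item[(ii)] If $\Phi$ is holomorphic, then with an absolute constant $C$,
\begin{align*}
\||\nabla u|^2\|_{h^1(B_1)}&\le C\log\frac2\delta\,\int_{B_1}|\nabla u|^2,\\
\|(1-|x|)\nabla u\|^2_{L^\infty(B_1)}&\le\Big(\frac2\delta\Big)^{C}\int_{B_1}|\nabla u|^2 .
\end{align*}
\end{enumerate}
For $n\ge3$ the constants $4\pi$ and $16\pi$ are optimal in both cases, and so is the logarithmic rate in (ii).
\end{theorem}

In Theorem \ref{LLthm} one has $|\Omega|\le K|\nabla u|$, with $K$ determined by the sup norms of $f$ and $g$. Hence $\W(u)\le K^2E(u)/2$. Part (i) thus removes the target manifold and the hypotheses on $\nabla f$ and $\nabla g$, and it identifies the best $\varepsilon_0$.

\begin{corollary}\label{coreps}
For solutions of \eqref{R} with $|\Omega|\le K|\nabla u|$ and $E(u)\le\varepsilon_0$, the estimate \eqref{H} holds with $C=C(n,K^2\varepsilon_0)$ whenever $\varepsilon_0<8\pi/K^2$. For $n\ge3$ it fails when $\varepsilon_0=8\pi/K^2$.
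\end{corollary}

Part (ii) covers the conformally invariant problems.

\begin{corollary}\label{corlag}
Let $\NN\subset\R^n$ be a closed $C^2$ submanifold and $\omega$ a $C^1$ $2$-form on $\NN$. Let $u\in W^{1,2}(B_1,\NN)$ be a critical point of $E(u)+\int_{B_1}u^*\omega$, and let $\kappa=\kappa(\NN,\omega)$ be such that the Euler--Lagrange equation gives $|\Delta u|\le\kappa|\nabla u|^2$. If $\kappa^2E(u)<4\pi$, then with an absolute constant $C$,
\[
\||\nabla u|^2\|_{h^1(B_1)}\le C\log\frac{8\pi}{4\pi-\kappa^2E(u)}\,\int_{B_1}|\nabla u|^2 .
\]
\end{corollary}

It also proves the conjecture in \cite[Section 2]{LS}, which is necessarily an interior statement, under a weaker hypothesis.

\begin{corollary}\label{corLS}
Every solution of \eqref{R} with holomorphic Hopf differential belongs to $W^{1,\infty}_{loc}\cap W^{2,2}_{loc}(B_1)$.
\end{corollary}

One might expect that $\int|\Omega|^2<16\pi$ is the right range with no further hypothesis at all. This is false. Call $u\in W^{1,2}_{loc}(\R^2,\R^n)$ an \emph{entire solution} if it solves \eqref{R} on $\R^2$ with an antisymmetric $\Omega\in L^2(\R^2)$. Let $\Lambda_n$ be the infimum of $\int_{\R^2}|\Omega|^2$ over the potentials which admit a nonconstant entire solution with $\nabla u\in L^q(\R^2)$ for some $q\in(2,\infty)$.

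\begin{theorem}\label{general}
Let $n\ge3$. Then $\Lambda_n$ is attained and $8\pi<\Lambda_n<13\pi$. The estimate \eqref{H} holds with a constant $C(n,\Lambda)$ for all solutions with $\int_{B_1}|\Omega|^2\le\Lambda$ if and only if $\Lambda<\Lambda_n$. In that case also
\begin{equation}\label{Lq}
\|\nabla u\|_{L^q(B_{1/2})}\le C(n,\Lambda,q)\|\nabla u\|_{L^2(B_1)}\qquad\text{for all }q\in(2,\infty).
\end{equation}
\end{theorem}

\begin{remark}
In particular $\int_{B_1}|\Omega|^2\le8\pi$ always suffices for \eqref{H} and \eqref{Lq} (for $n\le2$, add zero components). We do not determine the numerical value of $\Lambda_n$. The constants in Theorem \ref{main}(i) and Theorem \ref{general} come from compactness arguments and are not explicit.
\end{remark}

Finally we sharpen Theorem \ref{CMthm}. For a closed $C^2$ submanifold $\NN\subset\R^n$, let $\kappa$ be the least constant such that
\begin{equation}\label{reach}
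\dist(b-a,T_a\NN)\le\frac\kappa2|b-a|^2\qquad\text{for all }a,b\in\NN .
\end{equation}
Thus $1/\kappa$ is the reach of $\NN$ \cite[Theorem 4.18]{Fe}, and $\kappa=1$ for a unit sphere.

\begin{theorem}\label{convex}
Let $u,v\in W^{1,2}(B_1,\NN)$ have the same trace, and let $u$ be weakly harmonic with $\kappa^2E(u)<2\pi$. Then
\[
\Big(1-\frac{\kappa^2E(u)}{2\pi}\Big)\int_{B_1}|\nabla v-\nabla u|^2\le\int_{B_1}|\nabla v|^2-\int_{B_1}|\nabla u|^2 .
\]
Hence at most one weakly harmonic map with a given trace has $\kappa^2E<2\pi$. For $\NN=S^2$ uniqueness fails at $E=2\pi$.
\end{theorem}

Our main tool is a differential inequality for $\log|\nabla u|$. Gauge theory enters only through the regularity theorem of \cite{ST}. Section \ref{S2} explains the idea and contains the example which shows optimality. The differential inequality is proved in Section \ref{S3}, and Section \ref{S4} treats holomorphic Hopf differentials. Theorems \ref{main}, \ref{general} and \ref{convex} are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}. Appendix \ref{App} contains two lemmas on $h^1(B_1)$.

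\section{Heuristics and the model example}\label{S2}
The following picture guides the proofs, although they do not rely on it. For a smooth conformal immersion, the Gauss equation gives $-\Delta\log|\nabla u|\le\frac12V^2$. So $|\nabla u|$ cannot decay faster than $|x|^{-\W(u)/2\pi}$ away from a point of concentration. On a long annulus where $V$ is small, $u$ is nearly harmonic, and $|\nabla u|$ behaves like $|x|^k$ with $k\in\Z$. A bubble has $k\le-2$ and therefore needs $\W\ge4\pi$. The only other negative exponent, $k=-1$, corresponds to $u\approx a\log|x|$. This behavior is incompatible with conformality. It does occur for general potentials, where it causes the failure of the energy identity found by Laurain and Rivi\`ere \cite{LR}. It is also the reason why $\Lambda_n<16\pi$.

We now verify the optimality statements. For $\lambda>0$ consider the conformal harmonic maps
\[
u_\lambda(x)=\frac{(2\lambda x,\ \lambda^2|x|^2-1)}{1+\lambda^2|x|^2}\in S^2,\qquad |\nabla u_\lambda|^2=\frac{8\lambda^2}{(1+\lambda^2|x|^2)^2}.
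\]
They solve \eqref{R} with $\Omega^i_j=u_\lambda^i\nabla u_\lambda^j-u_\lambda^j\nabla u_\lambda^i$. This potential has the form required in Theorem \ref{LLthm}, and $|\Omega|^2=2|\nabla u_\lambda|^2$. With $\delta=(1+\lambda^2)^{-1}$ we have
\[
\W(u_\lambda)=E(u_\lambda)=\frac14\int_{B_1}|\Omega|^2=4\pi(1-\delta),
\]
while Lemma \ref{lower} gives
\[
C\||\nabla u_\lambda|^2\|_{h^1(B_1)}\ge\int_0^1\frac{8\pi\lambda^2r^2}{1+\lambda^2r^2}\,\frac{dr}r=4\pi\log\frac1\delta .
\]
Letting $\lambda\to\infty$ proves the last assertions of Theorem \ref{main} and Corollary \ref{coreps}; for general $K$, multiply $u_\lambda$ by $\sqrt2/K$. The map $u_1$ and its reflection in the equatorial plane have the same trace and energy $2\pi$. This proves the last assertion of Theorem \ref{convex}.

\section{The logarithm of the energy density}\label{S3}
We use the following refinement of Rivi\`ere's regularity theorem.

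\begin{theorem}[{\cite[Theorem 1.1]{ST}}]\label{STthm}
Every solution $u\in W^{1,2}(B_1,\R^n)$ of \eqref{R} lies in $W^{2,p}_{loc}$ for all $p\in(1,2)$, and hence in $W^{1,q}_{loc}$ for all $q<\infty$. There is $\eta_0(p,n)>0$ such that $\|u\|_{W^{2,p}(B_{1/2})}\le C(p,n)\|u\|_{L^1(B_1)}$ if $\|\Omega\|_{L^2(B_1)}\le\eta_0$.
\end{theorem}

In particular, solutions are continuous and differentiable almost everywhere. Let $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. On $\C^n$ we write $a\cdot b=\sum a^jb^j$ and $\langle a,b\rangle=a\cdot\bar b$. For a solution $u$ set
\[
\alpha=2\partial u,\qquad X=X_u=\frac{(\Delta u\cdot\partial_1u,\ \Delta u\cdot\partial_2u)}{|\nabla u|^2},\qquad M=\frac{\bar\partial\alpha\otimes\bar\alpha}{|\alpha|^2},
\]
with $X=0$ and $M=0$ on $\{\nabla u=0\}$. Then
\[
|\alpha|=|\nabla u|,\qquad\bar\partial\alpha=\tfrac12\Delta u=M\alpha,\qquad|X|\le V=2|M| .
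\]
Also $\Phi=\alpha\cdot\alpha$, and $\bar\partial\Phi=\alpha\cdot\Delta u$ because $\alpha\in L^4_{loc}\cap W^{1,4/3}_{loc}$. So $\Phi$ is holomorphic exactly when $X=0$.

Let $Tf=\frac1{\pi z}*f$ be the Cauchy transform. The Hardy--Littlewood--Sobolev and H\"older inequalities give
\begin{equation}\label{HLS}
\|T(M\beta)\|_{L^q}\le C_q\|M\|_{L^2}\|\beta\|_{L^q},\qquad2<q<\infty,
\end{equation}
for any matrix field $M\in L^2$ and any $\beta\in L^q$.

\subsection{A differential inequality}
For smooth maps the next result is the classical curvature formula for a line subbundle of a trivial bundle. Here $\Delta u$ need not lie in $L^2$, so we approximate the coefficient $M$ rather than the map.

\begin{proposition}\label{log}
Let $u$ be a solution in an open set $U$, and let $h:U\to\R^m$ be harmonic with $\nabla h\ne0$ everywhere. Put $v=(u,h)$, $\beta=2\partial v$ and $w=\log|\nabla v|$. Let $\Pi$ be the Hermitian projection onto the orthogonal complement of $\C\beta$, and $G=|\Pi\nabla\beta|/|\beta|$. Then $G\in L^2_{loc}(U)$, and in the sense of distributions
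\begin{equation}\label{key}
\Delta w\ \ge\ \Div X_v+G^2-(V_v^2-|X_v|^2)\ \ge\ \Div X_v-\tfrac12(V_v^2-|X_v|^2).
\end{equation}
\end{proposition}

Note that $v$ solves \eqref{R} with potential $\Omega\oplus0$, and that $V_v\le V_u$.

\begin{proof}
First let $\beta$ be any smooth nowhere vanishing map into $\C^{n+m}$. Put $w=\log|\beta|$, $\gamma=\langle\bar\partial\beta,\beta\rangle/|\beta|^2$ and $\gamma'=\langle\partial\beta,\beta\rangle/|\beta|^2$. Differentiation gives
\[
2\bar\partial w=\gamma+\overline{\gamma'},\qquad
\bar\partial\gamma'-\partial\gamma=\frac{|\Pi\partial\beta|^2-|\Pi\bar\partial\beta|^2}{|\beta|^2}.
\]
Since $G^2=2(|\Pi\partial\beta|^2+|\Pi\bar\partial\beta|^2)/|\beta|^2$, we obtain
\begin{equation}\label{smooth}
\Delta w=4\operatorname{Re}\partial\gamma+G^2-4\frac{|\Pi\bar\partial\beta|^2}{|\beta|^2},\qquad G^2\ge2\frac{|\Pi\bar\partial\beta|^2}{|\beta|^2}.
\end{equation}

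The assertion is local, so we work on a disk $D\Subset U$ with $C_4\|M\|_{L^2(D)}<\frac12$. The map $F=\alpha-T(1_DM\alpha)$ is holomorphic in $D$ and lies in $L^4(D)$. Choose $M_k\in C_0^\infty(D)$ converging to $M$ in $L^2(D)$. By \eqref{HLS}, for large $k$ the equation $\alpha_k=F+T(M_k\alpha_k)$ has a unique solution in $L^4(D)$, and $\alpha_k\to\alpha$ in $L^4(D)$. Since $\bar\partial\alpha_k=M_k\alpha_k$, each $\alpha_k$ is smooth in $D$. Since $M_k\alpha_k\to M\alpha$ in $L^{4/3}$, we have $\alpha_k\to\alpha$ in $W^{1,4/3}_{loc}(D)$. Along a subsequence, $\alpha_k$ and $\nabla\alpha_k$ converge almost everywhere.

Apply \eqref{smooth} to $\beta_k=(\alpha_k,2\partial h)$, whose length is bounded below independently of $k$. Then $w_k\to w$ in $L^1(D)$. The maps $\alpha_k/|\beta_k|$ are bounded by $1$ and converge almost everywhere, so $\bar\partial\beta_k/|\beta_k|\to\bar\partial\beta/|\beta|$ in $L^2(D)$. Consequently $\gamma_k\to\gamma$ in $L^2$, and the last term of the identity in \eqref{smooth} converges in $L^1$. Test with a nonnegative function and apply Fatou's lemma to $G_k^2$. This shows that $G\in L^2_{loc}$ and that the identity holds for $\beta$ with $\ge$ in place of $=$.

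Finally, for $\beta=2\partial v$ we have $2\gamma=X_v^1+iX_v^2$. Hence $4\operatorname{Re}\partial\gamma=\Div X_v$ and $4|\Pi\bar\partial\beta|^2/|\beta|^2=V_v^2-|X_v|^2$.
\end{proof}

\subsection{Entire solutions}

\begin{proposition}\label{liou}
Let $u$ be a nonconstant entire solution and $m>0$. If $\int_{B_{2R}\setminus B_R}|\nabla u|^2=O(R^{2-2m})$ as $R\to\infty$, then
\[
\int_{\R^2}(V^2-|X|^2)\ge4\pi m .
\]
\end{proposition}

\begin{proof}
In this proof constants may depend on $u$. After a translation there is a set $S\subset B_1$ of positive measure on which $|\nabla u|\ge c>0$. For $R\ge4$ let $\chi$ and $\chi_R$ be the uniform probability densities on $S$ and on $B_R\setminus B_{R/2}$. Define
\[
\Gamma_R(x)=\frac1{2\pi}\int\log_+\frac{|\xi|}{|x|}\,\chi_R(\xi)\,d\xi,\qquad\zeta=\chi*\Gamma_R .
\]
Then $\zeta$ vanishes outside $B_{R+1}$, and
\[
\Delta\zeta=\chi*\chi_R-\chi,\qquad0\le\zeta\le\frac{\log R}{2\pi}+C,\qquad|\nabla\zeta|\le\frac C{1+|x|}.
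\]
Here $\chi*\chi_R$ is a probability density which is bounded by $CR^{-2}$ and vanishes outside $B_{2R}\setminus B_{R/4}$.

Take $h=\epsilon x_1$ in Proposition \ref{log}. By mollification we may test \eqref{key} with $\zeta$. Jensen's inequality gives
\begin{multline*}
\frac12\log\Big(\epsilon^2+\frac C{R^2}\int_{B_{2R}\setminus B_{R/4}}|\nabla u|^2\Big)-\log c\ \ge\ \int w\Delta\zeta\\
\ge-C\sqrt{\log R}-\Big(\frac{\log R}{4\pi}+C\Big)\int_{\R^2}(V_v^2-|X_v|^2).
\end{multline*}
As $\epsilon\to0$ we have $V_v\to V$ and $X_v\to X$ in $L^2$ by dominated convergence, and the left side becomes at most $C-m\log R$. Divide by $\log R$ and let $R\to\infty$.
\end{proof}

This yields a Willmore inequality which does not require conformality.

\begin{corollary}\label{gap}
A nonconstant entire solution of finite energy satisfies $\W(u)\ge4\pi$, and hence $\int_{\R^2}|\Omega|^2\ge16\pi$.
\end{corollary}

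\begin{proof}
By conformal invariance, $\tilde u(z)=u(1/z)$ has finite energy and solves \eqref{R} in $B_1\setminus\{0\}$ with an $L^2$ potential. A point has zero capacity and the right side of the equation is integrable, so $\tilde u$ is a $W^{1,2}$ solution in $B_1$. Theorem \ref{STthm} and H\"older's inequality give $\int_{\R^2\setminus B_R}|\nabla u|^2=\int_{B_{1/R}}|\nabla\tilde u|^2=O(R^{-2+\epsilon})$ for all $\epsilon>0$. So Proposition \ref{liou} applies with every $m<2$.
\end{proof}

\section{Solutions with holomorphic Hopf differential}\label{S4}
All constants in this section are absolute.

\subsection{An isoperimetric inequality}
The following argument is Simon's monotonicity formula \cite{Si}, written in the parameter domain.

\begin{lemma}\label{iso}
Let $v$ be a solution in $B_1$ with vanishing Hopf differential, $\nabla v\ne0$ almost everywhere, and $\W(v)\le4\pi(1-\delta)$. Then for almost every $r\in(0,1)$,
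\[
\int_{B_r}|\nabla v|^2\le C\delta^{-2}L^2,\qquad\text{where }L=\int_{\partial B_r}|\nabla v| .
\]
\end{lemma}

\begin{proof}
Since $v\in W^{2,4/3}_{loc}$, for almost every $r$ the curve $v|_{\partial B_r}$ has length at most $L$, and
\begin{equation}\label{green}
\int_{B_r}(\nabla v\cdot\nabla Y+\Delta v\cdot Y)=\int_{\partial B_r}\partial_rv\cdot Y\qquad\text{for all }Y\in W^{1,4}(B_r).
\end{equation}
Let $x_0\in B_r$ be an $L^2$-Lebesgue point of $\nabla v$ at which $v$ is differentiable, with nonzero conformal differential. Almost every point has these properties. Put $f=v-v(x_0)$ and $d=\min_{\partial B_r}|f|$. We claim that $d\le L/(2\pi\delta)$, and we may assume $d>0$.

Take $Y=f/\max(|f|,\rho)^2$ with $0<\rho<d$, and let $Y^N$ be its component orthogonal to $\partial_1v$ and $\partial_2v$. On $\{|f|\ge\rho\}$, conformality and $X_v=0$ give
\[
\nabla v\cdot\nabla Y+\Delta v\cdot Y\ge|\nabla v|^2|Y^N|^2-V_v|\nabla v||Y^N|\ge-\tfrac14V_v^2 .
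\]
With $m_\rho=\rho^{-2}\int_{B_r\cap\{|f|<\rho\}}|\nabla v|^2$, formula \eqref{green} therefore yields
\[
m_\rho-\|V_v\|_{L^2(\{|f|<\rho\})}\,m_\rho^{1/2}-2\pi(1-\delta)\le L/d .
\]
Let $\rho\to0$. The choice of $x_0$ implies $\liminf m_\rho\ge2\pi$. The norm of $V_v$ above tends to zero, because $\nabla v\neq0$ almost everywhere makes $\{f=0\}$ a null set. The claim follows.

Fix $x_1\in\partial B_r$. By the claim and continuity, $|v-v(x_1)|\le L/(2\pi\delta)+L/2\le L/\delta$ on $\overline B_r$. Now \eqref{green} with $Y=v-v(x_1)$ gives
\[
\|\nabla v\|_{L^2(B_r)}^2\le\frac L\delta\big(\sqrt{8\pi}\,\|\nabla v\|_{L^2(B_r)}+L\big),
\]
which proves the lemma.
\end{proof}

\subsection{Quantization of the growth rate}
It is known that the conformal factor of an immersion with square integrable second fundamental form grows at an integer rate on ends and necks \cite{MS,BR}. Step 2 below is an integrated form of this fact which needs no smallness. The device in Step 1 of making a map conformal by adding two components goes back to Gr\"uter \cite{Gr} and Schoen \cite{Sc}.

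\begin{proposition}\label{lip}
Let $u$ be a solution in $B_2$ with holomorphic Hopf differential, $\W(u)\le4\pi(1-\delta)$ and $\int_{B_2}|\nabla u|^2=1$. Then
\[
\int_{B_r}|\nabla u|^2\le(2/\delta)^Cr^2\qquad\text{for }0<r<e^{-2}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a conformal map.} Since $|\Phi|\le|\nabla u|^2$, the mean value property gives $|\Phi|\le1$ on $B_1$. Let $h:B_1\to\R^2$ be harmonic with $2\partial h=\frac12(1-\Phi,\,i(1+\Phi))$. Its Hopf differential is $-\Phi$. So $v=(u,h)$ has vanishing Hopf differential, and
\[
X_v=0,\qquad\W(v)\le4\pi(1-\delta),\qquad|\nabla v|^2=|\nabla u|^2+\tfrac12(1+|\Phi|^2).
\]
We use the notation of Proposition \ref{log}. The last identity gives $\|w\|_{L^1(B_1)}\le C$. By \eqref{key} we have $\Delta w+V_v^2\ge G^2$, so $\sigma=\Delta w$ is a signed Radon measure. Testing with a cutoff function gives
\begin{equation}\label{mass}
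|\sigma|(B_{3/4})+\int_{B_{3/4}}G^2\le C .
\end{equation}
Thus
\begin{equation}\label{rep}
w(x)=\frac1{2\pi}\int_{B_{3/4}}\log|x-\xi|\,d\sigma(\xi)+w_0(x),
\end{equation}
where $w_0$ is harmonic in $B_{3/4}$ and $|w_0|+|\nabla w_0|\le C$ on $B_{1/2}$.

Write $x=e^{t+i\theta}$ with $t<-1$, and set
\[
\bar w(t)=\frac1{2\pi}\int_0^{2\pi}w\,d\theta,\qquad y(t)=\frac1{2\pi}\sigma(B_{e^t}).
\]
By \eqref{mass} and \eqref{rep}, $\bar w$ is Lipschitz with $\bar w'=y$ almost everywhere. Moreover $|\bar w(-2)|$, $\sup|y|$ and the total variation of $y$ are at most $C$.

\emph{Step 2: the slope $y$ stays close to an integer other than $-1$.} Put $d(t)=\dist(y(t),\Z\setminus\{-1\})\le1$. We show that
\begin{equation}\label{quant}
\int_{-\infty}^{-2}d(t)\,dt\le C .
\end{equation}
Let $\nu=\beta/|\beta|$ and
\[
l(t)=\int_0^{2\pi}|\Pi\partial_\theta\nu|\,d\theta,\qquad b(t)=\int_0^{2\pi}|\partial_tw-y(t)|\,d\theta .
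\]
Since $|\Pi\partial_\theta\nu|\le|x|G$, \eqref{mass} gives $\int_{-\infty}^{-2}l^2\,dt\le C$. By \eqref{rep},
\[
\partial_tw-y=x\cdot\nabla w_0+\frac1{2\pi}\int_{B_{3/4}}k(x,\xi)\,d\sigma(\xi),\qquad k(x,\xi)=\frac{x\cdot(x-\xi)}{|x-\xi|^2}-1_{\{|\xi|<|x|\}} .
\]
We have $k(\cdot,0)=0$. For $\xi\ne0$ the integral $\int_{\R^2}|k(x,\xi)|\,|x|^{-2}dx$ is independent of $\xi$ by scaling and rotation. It is finite, because $k$ is $O(|x|)$ near $0$, $O(|x-\xi|^{-1})$ near $\xi$, and $O(|x|^{-1})$ at infinity. As $dt\,d\theta=|x|^{-2}dx$, we get $\int_{-\infty}^{-2}b\,dt\le C$. So \eqref{quant} will follow from
\begin{equation}\label{ptw}
d\le16(l^2+b)\qquad\text{for almost every }t .
\end{equation}

For almost every $t$ the maps $v$ and $\beta$ are absolutely continuous on $\partial B_{e^t}$, and the following computations are valid there. The condition $X_v=0$ reads $\langle\partial_t\beta+i\partial_\theta\beta,\beta\rangle=0$. Its real part gives $\langle\partial_\theta\nu,\nu\rangle=i\partial_tw$, that is,
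\begin{equation}\label{nu}
\partial_\theta\nu=i(\partial_tw)\nu+\Pi\partial_\theta\nu .
\end{equation}
Hence the curve $\tilde\nu(\theta)=\exp(-i\int_0^\theta\partial_tw)\,\nu(\theta)$ has length $l$, and it satisfies $\langle\partial_\theta\tilde\nu,\tilde\nu\rangle=0$ and $\tilde\nu(2\pi)=e^{-2\pi iy}\tilde\nu(0)$. Therefore
\begin{equation}\label{hol}
4\dist(y,\Z)\le|e^{-2\pi iy}-1|=\Big|\int_0^{2\pi}\langle\partial_\theta\tilde\nu,\tilde\nu(0)-\tilde\nu(\theta)\rangle\,d\theta\Big|\le l^2 .
\end{equation}
Next let $\tau=\operatorname{Im}(e^{i\theta}\nu)$, so that $\partial_\theta v=-e^{t+w}\tau$. Since $\nu\cdot\nu=0$, we have $|\tau|^2=\frac12$. Since $\int_0^{2\pi}\partial_\theta v\,d\theta=0$, there is a $\theta$ with $\tau(\theta)\cdot\tau(0)\le0$, and then $|\tau(\theta)-\tau(0)|\ge1$. So the curve $e^{i\theta}\nu$ has length at least $1$, and \eqref{nu} gives
\begin{equation}\label{fen}
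1\le2\pi|1+y|+b+l .
\end{equation}
If $l\ge\frac14$ or $b\ge\frac14$, then \eqref{ptw} is trivial. Otherwise \eqref{fen} and \eqref{hol} give $|1+y|\ge\frac1{4\pi}>\frac1{64}\ge\dist(y,\Z)$. The integer nearest to $y$ is then not $-1$, and $d\le l^2/4$. This proves \eqref{ptw}.

\emph{Step 3: comparison with the energy.} Let $\mu(t)=\int_{B_{e^t}}|\nabla v|^2$. We claim that
\begin{equation}\label{comp}
C^{-1}e^{2t+2\bar w(t)}\le\mu(t)\le C\delta^{-2}e^{2t+2\bar w(t)}\qquad\text{for }t\le-2 .
\end{equation}
Jensen's inequality gives $\mu(t)\ge2\pi\int_{t-1}^te^{2s+2\bar w(s)}ds$, and the lower bound follows from $|\bar w'|\le C$. By \eqref{rep}, $\int_{B_r}|\nabla w|\le Cr$ for $r\le\frac12$. So we can choose $s\in(t,t+1)$ such that Lemma \ref{iso} applies with $r=e^s$ and the oscillation of $w$ on $\partial B_{e^s}$ is at most $C$. Then $L\le Ce^{t+\bar w(t)}$, which gives the upper bound.

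Since $\mu$ is nondecreasing, \eqref{comp} implies
\begin{equation}\label{int}
-\int_I(1+y)\,dt\le C\log\frac2\delta\qquad\text{for every bounded interval }I\subset(-\infty,-2).
\end{equation}

\emph{Step 4: conclusion.} By the coarea formula for the function $y$ of bounded variation, there is a level $c\in(-\frac32,-\frac12)$ such that $\{y<c\}$ is, up to a null set, a union of at most $C$ intervals. If $y\ge-\frac32$ then $-y\le3d$. If $y\le-\frac12$ then $y+2\le3d$. Hence
\[
-y\le3d-2(1+y)\,1_{\{y<c\}} .
\]
Integrate this over $(t,-2)$ and use \eqref{quant} and \eqref{int}. We find $\bar w(t)\le C\log(2/\delta)$ for all $t<-2$. The upper bound in \eqref{comp} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S5}
Optimality was shown in Section \ref{S2}. By Lemma \ref{upper}, the Hardy space estimates reduce to reverse H\"older inequalities for $|\nabla u|^2$.

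\begin{proof}[Proof of Theorem \ref{main}]
Since $\Omega\in L^2(B_1)$, there is $r_0>0$ such that $\|\Omega\|_{L^2}\le\eta_0(\frac43,n)$ on every disk $B_r(x)\subset B_1$ with $r\le r_0$. On these disks, Theorem \ref{STthm} and the Sobolev and Poincar\'e inequalities give \eqref{RH} for $f=|\nabla u|^2$. For larger disks \eqref{RH} follows by covering, with $Q$ depending on $r_0$. Hence $|\nabla u|^2\in h^1(B_1)$.

For (i) and (ii) it suffices to prove that
\begin{equation}\label{mv}
|\nabla u(x)|^2\le\frac Q{r^2}\int_{B_r(x)}|\nabla u|^2\qquad\text{for almost every $x$ and all }0<r\le1-|x|,
\end{equation}
with $Q=C(n,\delta,E_0)$ in (i) and $Q=(2/\delta)^C$ in (ii). Indeed, \eqref{mv} contains the asserted pointwise bounds, and it implies \eqref{RH} with constant $CQ$. Note that the hypotheses are preserved when we restrict to a smaller disk and rescale the domain.

(ii) Rescale $B_r(x)$ to $B_2$ and, unless $u$ is constant there, normalize its energy by multiplying $u$ by a constant. This does not change $\W$. Proposition \ref{lip} then gives \eqref{mv} at every Lebesgue point of $|\nabla u|^2$.

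(i) Replacing $u$ by $Ku$, we may assume $K=1$. Then $|\Delta u|\le|\nabla u|^2$, so $u\in C^1$ by Theorem \ref{STthm} and $L^p$ theory. We claim that $|\nabla u(0)|\le C_1(n,\delta,E_0)$.

Otherwise there are solutions $u_k$ satisfying the hypotheses with $|\nabla u_k(0)|\to\infty$. Let $x_k$ maximize $(\frac12-|x|)|\nabla u_k(x)|$ on $\overline B_{1/2}$, and put
\[
\rho_k=\frac1{|\nabla u_k(x_k)|},\qquad R_k=\frac{\frac12-|x_k|}{2\rho_k}\to\infty,\qquad v_k(x)=u_k(x_k+\rho_kx)-u_k(x_k).
\]
Then $|\nabla v_k(0)|=1$. On $B_{R_k}$ the rescaled potentials satisfy $|\Omega_k|\le|\nabla v_k|\le2$, and $\int_{B_{R_k}}|\nabla v_k|^2\le2E_0$. Along a subsequence $v_k\to v$ in $C^1_{loc}(\R^2)$, while $\Omega_k$ and $V_{v_k}$, extended by zero outside $B_{R_k}$, converge weakly in $L^2(\R^2)$. Thus $v$ is a nonconstant entire solution of finite energy. If $\overline V$ is the weak limit of $V_{v_k}$, then $|\Delta v|\le\overline V|\nabla v|$, so $\W(v)\le4\pi(1-\delta)$. This contradicts Corollary \ref{gap}.

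Applying the claim on disks of radius $\frac12$ gives $|\Omega|\le|\nabla u|\le2C_1$ on $B_{1/2}$. There \eqref{R} is a linear system with bounded coefficients, and interior $L^p$ estimates yield $|\nabla u(0)|^2\le C(n,\delta,E_0)\int_{B_1}|\nabla u|^2$. Rescaling gives \eqref{mv}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{corlag} and \ref{corLS}]
A critical point solves \eqref{R} by \cite[Theorem I.2]{Riv}. Its Laplacian is the sum of a vector normal to $\NN$ and a multiple of the tangent vector dual to $d\omega(\cdot,\partial_1u,\partial_2u)$. Both are orthogonal to $\partial_1u$ and $\partial_2u$, so $\Phi$ is holomorphic. Since $\W(u)\le\kappa^2E(u)$, Theorem \ref{main}(ii) gives Corollary \ref{corlag}.

For Corollary \ref{corLS}, apply Theorem \ref{main}(ii) on disks so small that $\W\le2\pi$ on them. This gives $\nabla u\in L^\infty_{loc}$. Then $\Delta u\in L^2_{loc}$ by \eqref{R}, so $u\in W^{2,2}_{loc}$.
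\end{proof}

\section{Proof of Theorem \ref{general}}\label{S6}
In this section $2<q<\infty$ and $\frac1p=\frac1q+\frac12$. Constants may depend on $n$, $q$ and $\Lambda$.

\subsection{An entire solution with logarithmic growth}

\begin{lemma}\label{example}
For $n\ge3$ we have $\Lambda_n<13\pi$.
\end{lemma}

\begin{proof}
Consider the smooth map
\[
u(x)=\Big(\frac{2x}{1+|x|^2},\ \frac23\Big[\frac{|x|^2-1}{|x|^2+1}+\log(1+|x|^2)\Big]\Big)\in\R^3\subset\R^n .
\]
It satisfies $|\nabla u|\le C/(1+|x|)$, so $\nabla u\in L^4(\R^2)$. Write $x=e^{t+i\theta}$, $s=\tanh t$ and $f=1/\cosh t$. Let $e_1=(\cos\theta,\sin\theta,0)$, $e_2=\partial_\theta e_1$ and $e_3=(0,0,1)$. Then $u=fe_1+ge_3$, where
\[
s'=f^2=1-s^2,\qquad f'=-sf,\qquad f-f''=2f^3,
\]
\[
g'=\tfrac23(1+s)(2-s),\qquad g''=\tfrac23(1-2s)f^2 .
\]
With $a\wedge b=a\otimes b-b\otimes a$, define
\[
\Omega=a_0\,(e_1\wedge e_3)\,dt+\big((a_1e_1+a_2e_3)\wedge e_2\big)\,d\theta,
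\]
\[
a_0=\tfrac12(1-s)(2+s)f,\qquad a_1=\tfrac13(2+s^2)f^2,\qquad a_2=-\tfrac16(4-2s-3s^2-3s^3)f .
\]
In the conformal coordinates $(t,\theta)$, the system \eqref{R} becomes
\[
f-f''=a_0g'+a_1f,\qquad-g''=-a_0f'+a_2f,
\]
and both equations hold by substitution. Since $dt=ds/f^2$, the integrals of $a_j^2$ are integrals of polynomials over $s\in(-1,1)$. We obtain
\[
\int_{\R^2}|\Omega|^2=4\pi\int_\R(a_0^2+a_1^2+a_2^2)\,dt=4\pi\Big(\frac85+\frac{76}{105}+\frac{778}{945}\Big)=\frac{11896}{945}\,\pi<13\pi .\qedhere
\]
\end{proof}

\subsection{Compactness and integrability}
The next lemma is a concentration-compactness argument of the usual kind.

\begin{lemma}\label{cpt}
Let $v_k\in W^{2,p}_{loc}(\R^2,\R^n)$, and let $\Omega_k$ be antisymmetric potentials on $\R^2$ such that
\[
\|\nabla v_k\|_{L^q}=1,\qquad\|\Delta v_k+\Omega_k\cdot\nabla v_k\|_{L^p}\to0,\qquad\limsup_{k\to\infty}\int_{\R^2}|\Omega_k|^2\le\Lambda .
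\]
Then there is a nonconstant entire solution $v$ with $\nabla v\in L^q(\R^2)$ whose potential satisfies $\int_{\R^2}|\Omega|^2\le\Lambda$.
\end{lemma}

\begin{proof}
By H\"older's inequality $\Delta v_k$ is bounded in $L^p$. We have $4\partial v_k=T(\Delta v_k)$, because the difference is an entire holomorphic map in $L^q$. The Calder\'on--Zygmund inequality then gives $\|\nabla^2v_k\|_{L^p}\le C$. By Morrey's inequality, the H\"older seminorms $[v_k]_s$ of exponent $s=1-2/q$ are bounded.

Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Comparing $\nabla v_k$ with its mollification at scale $r$, we get almost everywhere and for all $r>0$
\[
|\nabla v_k|\le Cr\,\mathcal M(\nabla^2v_k)+Cr^{-2/q}[v_k]_s .
\]
Optimizing in $r$ gives $|\nabla v_k|^q\le C\mathcal M(\nabla^2v_k)^p[v_k]_s^{q-p}$. After integration this shows $[v_k]_s\ge c>0$.

All the norms involved are invariant under $v\mapsto\rho^{-s}(v(x_0+\rho\,\cdot)-v(x_0))$, $\Omega\mapsto\rho\,\Omega(x_0+\rho\,\cdot)$. So we may assume that $v_k(0)=0$ and $\max_{\partial B_1}|v_k|\ge c/2$. Along a subsequence, $v_k$ converges to a nonconstant map $v$, locally uniformly and strongly in $W^{1,2}_{loc}$, and $\Omega_k$ converges weakly in $L^2$. The equation and the bounds pass to the limit.
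\end{proof}

\begin{lemma}\label{allq}
If an entire solution has $\nabla u\in L^q(\R^2)$ for one $q\in(2,\infty)$, then $\nabla u\in L^r(\R^2)$ for all $r\in(2,\infty)$. In particular $\int_{B_R}|\nabla u|^2=O(R^\epsilon)$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
As in the previous proof, $\alpha=T(M\alpha)$. Write $M_1=1_{B_R}M$ and $M_2=M-M_1$. By \eqref{HLS}, for large $R$ the operator $S\beta=T(M_2\beta)$ has norm at most $\frac12$ on both $L^q$ and $L^r$. By Theorem \ref{STthm} and \eqref{HLS}, $T(M_1\alpha)\in L^q\cap L^r$. Hence $\alpha=\sum_{j\ge0}S^jT(M_1\alpha)\in L^r$. The last assertion follows from H\"older's inequality with $r$ close to $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\Lambda<\Lambda_n$. By Lemma \ref{cpt} there is a constant $C$ such that
\[
\|\nabla v\|_{L^q}\le C\|\Delta v+\Omega\cdot\nabla v\|_{L^p}
\]
for all compactly supported $v\in W^{2,p}(\R^2,\R^n)$ and all antisymmetric $\Omega$ with $\int|\Omega|^2\le\Lambda$. Given a solution $u$ in $B_1$ with mean value $\bar u$, extend $\Omega$ by zero and take $v=\eta(u-\bar u)$, where $\eta\in C_0^\infty(B_1)$ equals $1$ on $B_{1/2}$. Then
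\[
\Delta v+\Omega\cdot\nabla v=2\nabla\eta\cdot\nabla u+(\Delta\eta+\Omega\cdot\nabla\eta)(u-\bar u).
\]
By the H\"older and Sobolev--Poincar\'e inequalities, this has $L^p$ norm at most $C\|\nabla u\|_{L^2(B_1)}$. This proves \eqref{Lq}. The case $q=4$ on subdisks and Lemma \ref{upper} give \eqref{H}.

By Lemma \ref{allq}, a minimizing sequence for $\Lambda_n$ can be normalized in $L^4$. Lemma \ref{cpt} then yields a minimizer $(u,\Omega)$. The dilates $u(R\,\cdot)$ solve \eqref{R} in $B_1$ with potentials of squared norm at most $\Lambda_n$. Suppose that they all satisfy \eqref{H} with the same constant. By Lemma \ref{lower}, the function
\[
F(R)=\int_0^R\Big(\int_{B_r}|\nabla u|^2\Big)\frac{dr}r
\]
then satisfies $F(R)\le CRF'(R)$. Hence $F(R)\ge cR^{1/C}$ for some $c>0$ and all large $R$, contrary to Lemma \ref{allq}. So \eqref{H} fails for $\Lambda\ge\Lambda_n$.

It remains to show that $\Lambda_n>8\pi$. By Lemma \ref{allq}, Proposition \ref{liou} applies to the minimizer with every $m<1$. Together with \eqref{WO} this gives
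\[
\Lambda_n\ge2\int_{\R^2}V^2\ge8\pi+2\int_{\R^2}|X|^2 .
\]
If $X=0$, then $\Phi$ is holomorphic. As $\Lambda_n<13\pi$, Theorem \ref{main}(ii) with $\delta=3/16$ would give \eqref{H} for all dilates of $u$ with one constant. We have just excluded this, so $X\not\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{convex}}\label{S7}
We use the following case of Bandle's eigenvalue comparison theorem, in the way that Barbosa and do Carmo \cite{BdC} used such comparisons to prove stability of minimal surfaces.

\begin{theorem}[\cite{Ba}; see also \cite{Su}]\label{bandle}
Let $D$ be a disk, and let $\varrho$ be smooth and positive on $\overline D$ with $-\Delta\log\varrho\le\varrho$ and $\int_D\varrho<4\pi$. Then $\int_D\varrho\,\xi^2\le\int_D|\nabla\xi|^2$ for all $\xi\in W^{1,2}_0(D)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{convex}]
We may assume $E(u)>0$. By \eqref{reach}, the second fundamental form of $\NN$ satisfies $|A(Z,Z)|\le\kappa|Z|^2$. So $u$ is a solution of \eqref{R} with $X=0$ and $|\Delta u|\le\kappa|\nabla u|^2$, and in particular $u\in C^1$. Proposition \ref{log} with $h=\epsilon x_1$ shows that the positive continuous function $\varrho_\epsilon=\kappa^2(|\nabla u|^2+\epsilon^2)$ satisfies $-\Delta\log\varrho_\epsilon\le\varrho_\epsilon$.

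Fix a disk $D\Subset B_1$ and a number $1<\lambda<2\pi/(\kappa^2E(u))$. Let $\varphi_s$ be a standard mollifier and $\varrho=\lambda\exp(\varphi_s*\log\varrho_\epsilon)$. As $s\to0$, we have $\varrho\to\lambda\varrho_\epsilon$ uniformly on $\overline D$. Choosing first $\epsilon$ and then $s$ small, we get
\[
-\Delta\log\varrho\le\varphi_s*\varrho_\epsilon\le\varrho\quad\text{on }\overline D,\qquad\int_D\varrho<4\pi .
\]
Apply Theorem \ref{bandle}. Then let $s\to0$, $\epsilon\to0$ and $\lambda\to2\pi/(\kappa^2E(u))$, and exhaust $B_1$ by disks $D$. By density we obtain
\begin{equation}\label{weighted}
\int_{B_1}|\nabla u|^2\xi^2\le\frac{E(u)}{2\pi}\int_{B_1}|\nabla\xi|^2\qquad\text{for all }\xi\in W_0^{1,2}(B_1).
\end{equation}

We conclude as in \cite{CM}. Since $\Delta u$ is normal to $\NN$, \eqref{reach} gives
\begin{align*}
\int_{B_1}\big(|\nabla v|^2-|\nabla u|^2-|\nabla v-\nabla u|^2\big)&=-2\int_{B_1}(v-u)\cdot\Delta u\\
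&\ge-\kappa^2\int_{B_1}|\nabla u|^2|v-u|^2 .
\end{align*}
Now apply \eqref{weighted} to the components of $v-u$. Uniqueness follows by exchanging the roles of $u$ and $v$.
\end{proof}

\appendix
\section{The local Hardy space}\label{App}
We use the norm of \cite{Mi} with the kernel chosen in \cite{LL}.

\begin{definition}\label{defh}
Fix $\varphi\in C_0^\infty(B_{1/2})$ with $\varphi\ge0$, $\varphi=2$ on $B_{3/8}$ and $\int\varphi=1$, and let $\varphi_t=t^{-2}\varphi(\cdot/t)$. For $f\in L^1(B_1)$ put
\[
f^*(x)=\sup_{0<t<1-|x|}|\varphi_t*f(x)|,\qquad\|f\|_{h^1(B_1)}=\|f^*\|_{L^1(B_1)} .
\]
The space $h^1(B_1)$ consists of those $f$ for which this norm is finite.
\end{definition}

Note that $\|f\|_{L^1}\le\|f\|_{h^1}$. We write $(f)_D$ for the mean value of $f$ on $D$. The next two lemmas are standard maximal function estimates.

\begin{lemma}\label{upper}
Let $0\le f\in L^1(B_1)$ and $Q\ge1$, and suppose that
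\begin{equation}\label{RH}
(f^2)_{B_{r/8}(x)}^{1/2}\le Q\,(f)_{B_r(x)}\qquad\text{whenever }B_r(x)\subset B_1 .
\end{equation}
Then $\|f\|_{h^1(B_1)}\le C(1+\log Q)\|f\|_{L^1(B_1)}$.
\end{lemma}

\begin{proof}
By Vitali's lemma there are points $x_i$, with $d_i=1-|x_i|$, such that the disks $B_{d_i/160}(x_i)$ are disjoint and the disks $D_i=B_{d_i/32}(x_i)$ cover $B_1$. The disks $D_i^*=B_{3d_i/4}(x_i)$ then have bounded overlap. Put $m_i=(f)_{D_i^*}$ and $f_i=f\,1_{B_{d_i/16}(x_i)}$.

For $x\in D_i$ and $t<1-|x|$ we have $B_{t/2}(x)\subset D_i^*$. Treating $t\ge d_i/16$ and $t<d_i/16$ separately, we get $f^*\le C(m_i+\mathcal Mf_i)$ on $D_i$. The weak $(1,1)$ and $(2,2)$ bounds for $\mathcal M$, together with \eqref{RH} on $D_i^*$, give
\[
|\{\mathcal Mf_i>sm_i\}|\le C|D_i|\min(s^{-1},Q^2s^{-2}).
\]
Integrating over $s\ge1$ yields $\int_{D_i}f^*\le C(1+\log Q)\,m_i|D_i|$. Now sum over $i$.
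\end{proof}

\begin{lemma}\label{lower}
If $0\le f\in h^1(B_1)$, then $\int_0^1\big(\int_{B_r}f\big)\frac{dr}r\le C\|f\|_{h^1(B_1)}$.
\end{lemma}

\begin{proof}
For $0<|x|<\frac19$ take $t=8|x|$. Then $B_{|x|}\subset B_{3t/8}(x)$, so $f^*(x)\ge\frac1{32}|x|^{-2}\int_{B_{|x|}}f$. Integration over $B_{1/9}$ controls the range $r<\frac19$. The remaining range contributes at most $\|f\|_{L^1}\log9$.
\end{proof}

\end{document}
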